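\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PML}{\mathcal{PML}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Are twisted Alexander bounds generically sharp?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twisted Alexander polynomials bound the Thurston norm from below, and for a hyperbolic $3$-manifold some representation with finite image makes the bound exact. We prove that for a generic Heegaard splitting, in the sense of Lustig and Moriah, no representation with small image does so, for any cohomology class. This holds over all fields in genus $g\geq 4$, and over fields of small positive characteristic in every genus $g \geq 2$. It also holds in small covers. In particular, no regular cover of degree less than $2^g$ fibers over the circle. The main tool is a locality theorem for the Thurston norm.
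\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}

This paper compares two invariants of a primitive class $\phi\in H^1(M;\Z)$, for a generic $3$-manifold $M$ of given Heegaard genus with empty or toroidal boundary. The first is the Thurston norm $x_M(\phi)$. The second is the normalized degree $A_M(\phi,\alpha)$ of the Alexander polynomial twisted by a representation $\alpha$ of $\pi_1M$ over a field $\F$, see Definition \ref{alex}. One always has
$$A_M(\phi,\alpha)\leq x_M(\phi),$$
by McMullen \cite{Mc} for trivial $\alpha$ and by Friedl and Kim \cite{FK} in general.

In small examples equality is easy to achieve: the genus of every knot with at most twelve crossings is found in this way in \cite{FK}. For hyperbolic $M$, Friedl and Vidussi \cite{FV} deduced from the virtual fibering theorem of Agol and Wise \cite{Ag,Wi} that equality holds for some $\alpha$ with finite image. It is natural to ask whether, for a typical manifold, a small representation or a small cover is enough. We show that it is not.

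\begin{definition}\label{deficient}
Let $k\geq 1$. A Heegaard splitting $M=V\cup_\Sigma W$ of genus $g$ is \emph{$k$-deficient} if
$$A_{M'}(\phi,\alpha)\leq x_{M'}(\phi)-k$$
for every regular cover $M'\to M$ of degree $q\geq 1$, every primitive $\phi\in H^1(M';\Z)$ and every $\alpha:\pi_1M'\to GL(r,\F)$ with image of order at most $k$, provided that one of the following holds:
\begin{enumerate}
\item[(i)] $q<2^g$ and $0<\operatorname{char}\F\leq k$;
\item[(ii)] $g\geq 4$ and $q\leq 2^{g-3}$, with $\F$ arbitrary.
\end{enumerate}
\end{definition}

By a \emph{diagram} of the splitting we mean any pair $(\D,\E)$ of multicurves which consist of meridians of $V$ and of $W$ respectively. A diagram is a point of $\PML(\Sigma)^2$, where $\PML(\Sigma)$ is the sphere of projective measured laminations. Our main result is:

\medskip
\noindent{\bf Theorem \ref{main}.} {\it For any $g\geq 2$ and $k\geq 1$ there is an open, $\Mod(\Sigma)$-invariant set $\mathcal O\subset\PML(\Sigma)^2$ of full Lebesgue measure such that every splitting with a diagram in $\mathcal O$ is $k$-deficient. Moreover, for every multicurve $\D$ the set $\{\zeta\mid(\D,\zeta)\in\mathcal O\}$ has full measure in $\PML(\Sigma)$.}
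\medskip

\begin{corollary}\label{fibering}
Let $\mathcal O$ be the set given by Theorem \ref{main} for $k=3$. If a splitting of $M$ has a diagram in $\mathcal O$, then no regular cover of $M$ of degree less than $2^g$ fibers over the circle.
\end{corollary}

Dunfield and D.~Thurston \cite{DT} studied the frequency of fibering in order to gauge the difficulty of virtual fibering. They proved that fibering has probability zero in a measured lamination model of tunnel number one manifolds. Their method rests on Brown's criterion for one-relator groups and is confined to genus two, see \cite[Section 1.6]{DT}. Their Conjecture 2.7, which asks for an open set of full measure consisting of non-fibered attaching curves, follows from the case $g=2$, $q=1$ of Corollary \ref{fibering}. We know of no earlier result on the generic size of $x_M-A_M$, or on fibered covers of generic manifolds with boundary.

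Our results have the following limits. We do not know whether characteristic zero can be allowed for $g=2,3$, or whether the bounds on $q$ can be dropped. The proof uses compactness, and gives no rate at which $k$ may grow with the complexity of $M$.

\subsection{The notion of genericity}

We follow Lustig and Moriah \cite{LM}. Let $Y$ be a set of diagrams. A subset $Y_0\subset Y$ is \emph{generic in $Y$} if the closure of $Y_0$ in $\PML(\Sigma)^2$ has positive measure, while the closure of $Y\smallsetminus Y_0$ has measure zero. Since $\mathcal O$ is open and invariant, the theorem also applies to the counting model of \cite{DT} and to the random walks used by Maher \cite{Mah}. In Section \ref{generic} we prove:

\begin{corollary}\label{models}
Fix $g\geq2$, $k\geq 1$ and a splitting $V\cup_\Sigma W$.
\begin{enumerate}
\item[(a)] Let $Y$ be a set of genus $g$ diagrams whose closure has positive measure. Those members of $Y$ which are diagrams of $k$-deficient splittings only are generic in $Y$.
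\item[(b)] Let $\E$ be a multicurve which defines $W$. Among the multicurves $w\E$, $w\in\Mod(\Sigma)$, of length at most $L$, the proportion for which $V\cup wW$ is $k$-deficient tends to $1$ as $L\to\infty$.
\item[(c)] Let $w_N$ be a random walk on $\Mod(\Sigma)$ whose support generates, as a semigroup, a group which has finite index or contains the Torelli group. Then the probability that $V\cup w_NW$ is not $k$-deficient decays exponentially in $N$.
\end{enumerate}
\end{corollary}

Note that $H^1(M;\Z)\neq0$ whenever $\partial M\neq\emptyset$. Closed manifolds with $H^1(M;\Z)\neq 0$ arise, for example, from walks on the Torelli group.

\subsection{The method}

Lustig and Moriah show that large distance is generic by combining two facts. A path of disjoint curves can climb a tower of nested train tracks only one floor at a time. And a disk in a handlebody has a wave, which confines it to the depth of the tower. We apply the same two facts to a norm minimizing surface instead of a disk. Its waves move its trace on $\Sigma$ through a tower in either direction, and we deduce that the trace can be chosen to be short (Proposition \ref{locality}). It follows that deleting a long pseudo-Anosov block from the gluing map lowers the norm of every class. We then choose a block which the Alexander modules cannot see.

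Several ingredients come from elsewhere. Boundary compressions give paths of multicurves as in Hartshorn \cite{Har}. Overlap functions of homologous multicurves, and the surfaces built from them, are due to Hatcher \cite{Hat} and Irmer \cite{Ir}. Twists which commute on the homology of a cover were used by Suzuki \cite{Su} and by Church and Farb \cite{CF}. Our block plays the role of the ``magic splitting sequence'' of \cite{DT}.

\section{Preliminaries}

Let $S$ be a closed oriented hyperbolic surface, and put $n=-\chi(S)$. Later $S$ will be a finite cover of $\Sigma$. Curves are simple closed geodesics, and a multicurve is a non-empty union of disjoint curves with positive weights. Two measured laminations are \emph{disjoint} if $i(z,z')=0$; thus a curve is disjoint from itself. Geodesics \emph{cross} if they meet transversely.

We use the following standard facts, see \cite{Iv,MP}. The two laminations of a pseudo-Anosov map are minimal, filling and uniquely ergodic, and the map acts on $\PML(S)$ with north-south dynamics. The pairs of fixed points of pseudo-Anosov elements in a subgroup of finite index, or in the Torelli group, are dense in $\PML(S)^2$. An infinite normal subgroup of a subgroup of finite index contains a pseudo-Anosov element.

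A compression body $V$ always has $\partial_+V=S$ and at least one meridian. Its set of meridians is $\D(V)$. For $w\in\Mod(S)$ we write $wV$ for the compression body with meridians $w\D(V)$. In a Heegaard splitting $M=V\cup_SW$ we assume that $V$ is a handlebody and that $\partial_-W=\partial M$ is empty or consists of tori. We identify $H^1(M)$ with $H^1(V)\cap H^1(W)\subset H^1(S)$. This preserves primitivity.

Surfaces in $3$-manifolds are properly embedded and co-oriented. We put $\chi_-(F)=\sum\max(0,-\chi(F_i))$, summed over the components of $F$. This number is subadditive under gluing along circles, and does not increase under compression. The norm $x_M(\phi)$ is the least value of $\chi_-$ on a surface dual to $\phi$.

\begin{definition}\label{alex}
Let $\phi\in H^1(M;\Z)$ be primitive, with infinite cyclic cover $\widehat M$. Let $\alpha:\pi_1M\to GL(r,\F)$, and put $b_i=\dim_\F H_i(\widehat M;\alpha)$. If $b_0,b_1,b_2$ are finite, then they are the degrees of the twisted Alexander polynomials, and we set
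$$A_M(\phi,\alpha)=(b_1-b_0-b_2)/r .$$
Otherwise we set $A_M(\phi,\alpha)=0$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{FK}}]\label{FK}
If $M$ is compact and orientable, with empty or toroidal boundary, then $A_M(\phi,\alpha)\leq x_M(\phi)$.
\end{theorem}

\section{Towers and waves}\label{towers}

\subsection{Towers of neighborhoods}

Fix a pseudo-Anosov map $f$ of $S$, with repelling and attracting laminations $\lambda^-$ and $\lambda^+$, scaled so that $i(\lambda^-,\lambda^+)=1$. Until the end of Section \ref{local}, the letter $C$ denotes constants which depend only on $S$ and $f$. For a measured lamination $z\neq 0$ put
$$\iota^\pm(z)=i(z,\lambda^\pm),\qquad |z|=\iota^-(z)+\iota^+(z),\qquad \rho(z)=\iota^-(z)/|z| .$$
Then $|z|$ is comparable to hyperbolic length, and $i(z,z')\leq C|z||z'|$. The function $\rho$ on $\PML(S)$ takes the value $0$ only at $\lambda^-$, and the value $1$ only at $\lambda^+$. The map $f$ multiplies $\iota^-/\iota^+$ by a constant greater than $1$.

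The following sets replace the towers of derived train tracks in \cite{LM}.

\begin{lemma}\label{tower}
There is a sequence $\frac14=\eta_0>\eta_1>\dots$ tending to $0$ such that the sets $U_j^-=\{\rho\leq\eta_j\}$ and $U_j^+=\{\rho\geq1-\eta_j\}$ have this property: any lamination disjoint from a member of $U_{j+1}^\pm$ lies in $U_j^\pm$.
\end{lemma}

\begin{proof}
The only point of $\PML(S)$ disjoint from $\lambda^\pm$ is $\lambda^\pm$ itself. By compactness and the continuity of $i$, any sufficiently small $\eta_{j+1}$ will do.
\end{proof}

\begin{lemma}\label{crossing}
For every $j$ there are $J$ and $L$ with the following property. If $z\notin U_j^-$ and $c\in U_J^-$ are multicurves, then every geodesic segment of length $L$ running in $z$ crosses every geodesic segment of length $L$ running in $c$. The same holds with $+$ in place of $-$.
\end{lemma}

\begin{proof}
Otherwise there are sequences $z_\nu\to\zeta$ and $c_\nu\to\lambda^-$ in $\PML(S)$, with $\rho(\zeta)\geq\eta_j$, which contain longer and longer segments that do not cross. These segments subconverge to complete geodesics $l$ and $l'$ that do not cross. Moreover $l$ does not cross $\zeta$, and $l'$ does not cross $\lambda^-$.

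As $\lambda^-$ is minimal and filling, it lies in the closure of any complete geodesic which does not cross it. So it lies in the closure of $l'$. Hence $l$ does not cross $\lambda^-$, and $\lambda^-$ lies in the closure of $l$. Therefore $i(\zeta,\lambda^-)=0$, a contradiction.
\end{proof}

\subsection{Confining the meridians}

The next statement is our form of the wave argument in \cite[Section 3]{LM}. The surgeries are those of \cite{MM2}.

\begin{proposition}\label{confine}
Let $j,J,L$ be as in Lemma \ref{crossing}. If a compression body has a meridian in $U_J^\pm$ and no meridian of length at most $2L$, then all of its meridians lie in $U_j^\pm$.
\end{proposition}

\begin{proof}
Suppose that $D\in U_J^\pm$ and $c\notin U_j^\pm$ are meridians. Starting from $c_0=x_0=c$, we construct meridians $c_i=x_i\cup y_i$, where $x_i\subset c$ and $y_i\subset D$ are arcs. We push $y_i$ slightly off $D$, so that $c_i$ meets $D$ only in $x_i$.

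If $x_i$ is longer than $L$, then it crosses $D$. Intersect the disks bounded by $c_i$ and $D$, and take an arc which is outermost in the latter. It cuts off an arc $y_{i+1}\subset D$ with endpoints on $x_i$ and interior disjoint from $x_i$. By Lemma \ref{crossing}, $y_{i+1}$ has length at most $L$. Let $x_{i+1}\subset x_i$ be an arc between the same endpoints. Then $x_{i+1}\cup y_{i+1}$ bounds a disk in the compression body. It is essential in $S$, because geodesics form no bigons.

The number of crossings with $D$ drops at each step. So eventually $x_i$ has length at most $L$, and then $c_i$ has length at most $2L$. This contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{shortest}
Let $V'\to V$ be a finite cover of compression bodies, and give $\partial_+V'$ the lifted metric. Then no meridian of $V'$ is shorter than the shortest meridian of $V$.
\end{lemma}

\begin{proof}
A meridian of $V'$ projects to a closed geodesic which is null-homotopic in $V$. By Dehn's lemma it suffices to show that a shortest such geodesic $c$ is simple. It is not a proper power, as $\pi_1V$ is torsion free.

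The lifts of $c$ to the universal cover of $V$ are closed. A self-crossing of a lift would split off a shorter loop of the same kind. Two lifts have algebraic intersection number zero, so if they cross, they cross twice. The shorter arcs between two crossings then form an essential loop with corners which is no longer than $c$. It straightens to a shorter geodesic, which is again impossible.
\end{proof}

\begin{proposition}\label{barrier}
For every non-empty open set $U\subset\PML(S)$ there is a non-empty open set $O\subset \PML(S)$ such that any compression body with a multicurve of meridians in $O$ has all of its meridians in $U$.
\end{proposition}

\begin{proof}
Cone off the sets $\D(V)$, for all compression bodies $V$, in the curve graph. Maher and Schleimer \cite{MS} show that some $\psi\in\Mod(S)$ acts loxodromically on the resulting graph. This $\psi$ is pseudo-Anosov; let $\psi^-$ and $\psi^+$ be its repelling and attracting points. Since $\Mod(S)$ acts minimally on $\PML(S)$, we may conjugate so that $\psi^+\in U$.

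We claim that $\psi^\pm$ have neighborhoods $A^\pm$ such that no $\D(V)$ meets both. Otherwise there are $D_\nu^\pm\in\D(V_\nu)$ with $D_\nu^\pm\to\psi^\pm$. The curve graph is hyperbolic \cite{MM1}, and by \cite{Kl} these sequences converge to the two ends of the quasi-axis of $\psi$. Fix a curve $c$. For each $N$ and all large $\nu$, a geodesic from $D_\nu^-$ to $D_\nu^+$ passes within a uniform distance of $c$ and of $\psi^Nc$. The sets $\D(V)$ are uniformly quasi-convex \cite{MM2}. Hence the coned-off distance from $c$ to $\psi^Nc$ is bounded independently of $N$, a contradiction.

For large $N$ the set $\psi^NA^-$ contains the complement of $U$. By Lemma \ref{tower}, applied to $\psi$, there is an open neighborhood $O$ of $\psi^+$ such that the components of any multicurve in $O$ lie in $\psi^NA^+$. This $O$ has the required property.
\end{proof}

\section{Cycles and potentials}

Fix a primitive class $\phi\in H^1(S;\Z)$. Let $\widehat S$ be its infinite cyclic cover, with generating deck transformation $t$. We divide the area measure of $S$ by $2\pi$, so that the total area is $n$. For a bounded function $G$ on $S$ put
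$$\delta(G)=\min_{v\in\R}\|G-v\|_{L^1}.$$

\begin{definition}
(a) A \emph{cycle} is a co-oriented multicurve with integer weights which is dual to $\phi$. When convenient, a curve of weight $w$ is replaced by $w$ nearby parallel copies, all co-oriented alike.

(b) A \emph{height function} of a cycle $a$ is an integer valued function $h_a$ on $\widehat S$ which is locally constant off the lift of $a$ and jumps by the weight across it. It is unique up to a constant and satisfies $h_a\circ t=h_a+1$. Hence $h_a-h_b$ is a function on $S$.

(c) The number $d(a,b)$ is the least value of $\chi_-$ on a surface in $S\times[0,1]$ with boundary $a\times0\,\cup\, b\times1$. It is symmetric and satisfies the triangle inequality.
\end{definition}

Fix a norm $\|\cdot\|$ on $H^1(S;\R)$. Writing $\phi$ in a basis dual to curves and resolving crossings, we find a cycle $e$ with $|e|\leq C\|\phi\|$. A geodesic arc of length at most $\operatorname{diam}S$ crosses a cycle $a$ at most $C|a|$ times. So the oscillation of $h_a-h_b$ is at most $C(|a|+|b|)$.

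\begin{lemma}\label{seifert}
Any two cycles satisfy
$$d(a,b)\leq\delta(h_a-h_b)+(n+1)\bigl(1+\sqrt{i(a,b)}\,\bigr).$$
In particular $d(a,b)\leq C(|a|+|b|)$.
\end{lemma}

\begin{proof}
Pass to parallel copies which are transverse and have $i(a,b)$ crossings. This changes areas and total geodesic curvatures by arbitrarily small amounts. For $v\in\Z$ put $A=\{h_a\geq1\}$ and $B=\{h_b+v\geq1\}$, and let $\kappa_v$ be the number of points in $\partial A\cap\partial B$. Then $\sum_v\kappa_v=i(a,b)$.

Choose smooth functions $u_a,u_b$ on $\widehat S$ which increase by $1$ under $t$, have $0$ as a regular value, and are positive exactly on the interiors of $A$ and $B$ respectively. The zero set $F$ of $(1-s)u_a+su_b$ in $\widehat S\times[0,1]$ is a compact smooth surface. It is disjoint from its translates, so it embeds in $S\times[0,1]$, with boundary $a\times0\cup b\times1$.

The projection to $\widehat S$ maps $F$ onto the closure $Y$ of the symmetric difference of $A$ and $B$. It collapses an arc over each point of $\partial A\cap\partial B$ and is otherwise injective, so it is a homotopy equivalence. As $H_2(Y)=0$, the surface $F$ has no closed component. It has no disk component either, since its boundary is essential. The set $Y$ has area $\|h_a-h_b-v\|_{L^1}$. It consists of regions with geodesic sides and convex corners, joined in pairs at $\kappa_v$ points. By Gauss--Bonnet,
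$$d(a,b)\leq-\chi(Y)\leq\|h_a-h_b-v\|_{L^1}+\kappa_v .$$
The first term on the right is $n$-Lipschitz in $v$, and attains its minimum at an integer. Within distance $1+\sqrt{i(a,b)}$ of that integer there is some $v$ with $\kappa_v\leq\sqrt{i(a,b)}$.
\end{proof}

\begin{definition}
Let $a$ be a cycle and $c$ a curve. A \emph{wave} of $c$ with respect to $a$ is an arc $y\subset c$ with interior disjoint from $a$, whose two ends meet $a$ from the same side, as measured by the co-orientation. The \emph{wave move} along $y$ is band surgery on $a$ along $y$, followed by the cancellation of parallel curves with opposite co-orientations.
\end{definition}

\begin{remark}\label{move}
A regular neighborhood of $y$ and of the curves at its ends is a pair-of-pants. Its boundary curves are essential, because there are no bigons and $a$ has no oppositely co-oriented parallel curves. Let $P$ be its geodesic realization, which has area $1$. The result $a'$ of the move is a cycle, and:
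\begin{enumerate}
\item $i(a,a')=0$ and $d(a,a')\leq1$;
\item $h_{a'}-h_a=\pm\mathbf 1_P$, for a suitable choice of $h_{a'}$;
\item $i(a',c)\leq i(a,c)$, and $\iota^\pm(a')\leq\iota^\pm(a)+C(1+\operatorname{length}y)$.
\end{enumerate}
\end{remark}

\begin{definition}
Let $\mathcal G$ be a non-empty set of curves. A \emph{potential guided by $\mathcal G$} is a function $\beta$ from cycles to non-negative integers such that:
\begin{enumerate}
\item[(P1)] $\beta(a)\leq\beta(b)+d(a,b)$ for all cycles $a,b$;
\item[(P2)] if $a$ crosses every curve of $\mathcal G$, then each $c\in\mathcal G$ has a wave with respect to $a$ whose wave move lowers $\beta$.
\end{enumerate}
\end{definition}

If $\phi$ extends over a compression body $V$, we let $\beta_V(a)$ be the least value of $\chi_-$ on a surface in $V$ which meets $S$ in $a$.

\begin{lemma}\label{potentials}
{\rm(a)} The function $\beta_V$ is a potential guided by $\D(V)$.

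{\rm(b)} For any cycle $b$ and any component $c$ of $b$, the function $d(\cdot,b)$ is a potential guided by $\{c\}$.
\end{lemma}

\begin{proof}
In both cases (P1) follows by gluing. For (P2), let $F$ be a surface which realizes the value at $a$.

(a) Let $c$ bound the disk $\Delta$. Compressing $F$, we remove the circles of $F\cap\Delta$. An outermost arc in $\Delta$ cuts off a wave $y\subset c$ together with a boundary compression of $F$. Performing it raises $\chi(F)$ by $1$. The one or two components which result have essential boundary curves on $S$ that are disjoint from $a$. These curves are not meridians, since $a$ crosses every meridian. So neither these components nor the component that was cut are disks, and $\chi_-$ drops by $1$. Joining oppositely co-oriented parallel boundary curves by annuli does not raise it again.

(b) Replace $\Delta$ by a vertical annulus from $c\times0$ to a parallel copy of $c$ in $S\times1$ which misses $b$. All of its arcs of intersection with $F$ end on $S\times0$. Take an outermost one, remove the circles from the half-disk that it cuts off, and argue as in (a). No disks arise, because $S$ is incompressible in $S\times[0,1]$.
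\end{proof}

\begin{lemma}\label{norm}
Let $M=V\cup_SW$ and $\phi\in H^1(M;\Z)$. Then $x_M(\phi)\leq\beta_V(a)+\beta_W(a)$ for every cycle $a$. If no meridian of $V$ is disjoint from a meridian of $W$, then equality holds for some $a$.
\end{lemma}

\begin{proof}
The inequality follows by gluing. The second claim is a standard consequence of strong irreducibility, compare \cite{Sc}. By \cite{CG}, $M$ is irreducible and boundary irreducible. So there is an incompressible norm minimizing surface $F$ without sphere or disk components.

Sweep out $M$ by copies of $S$ in general position with respect to $F$. Suppose that a regular level contains curves of $F$ which are essential in the level and bound disks in $F$. Then one which is innermost on $F$ is a meridian of $V$ or of $W$. Near the spine of $V$ only meridians of $V$ arise in this way, and near the spine of $W$ only meridians of $W$. Curves in the same or in consecutive regular levels are disjoint. So, by hypothesis, some regular level contains no such curve.

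After an isotopy which removes the curves that are trivial in both surfaces, neither $F\cap V$ nor $F\cap W$ has a disk component. Hence $\chi_-(F)=\chi_-(F\cap V)+\chi_-(F\cap W)$. Cancelling opposite parallel curves of $F\cap S$ gives the cycle $a$.
\end{proof}

\section{Locality of the Thurston norm}\label{local}

\subsection{Step functions}

A \emph{step function} on $S$ is a function which is constant on each complementary region of some, possibly empty, family of disjoint curves. The curves across which its value changes are its \emph{jump curves}.

\begin{lemma}\label{sheets}
Let $G_s$, $s_0\leq s\leq s_1$, be a path of step functions which is $1$-Lipschitz both in $L^1$ and in $L^\infty$. Assume that every jump curve of $G_{s_0}$ has distance more than $2n$ in the curve graph from every jump curve of $G_{s_1}$. Then
$$\delta(G_{s_0})+\delta(G_{s_1})\leq s_1-s_0 .$$
\end{lemma}

\begin{proof}
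The regions of a step function have integral area. So we can list the values of $G_s$ as $v_1(s)\geq\dots\geq v_n(s)$, each repeated according to the area on which it is taken. Sorting does not increase $L^1$-distance, so the total variations of the $v_i$ add up to at most $s_1-s_0$. Let $N(v)$ be the number of pairs $(i,s)$ with $v_i(s)=v$. By Banach's indicatrix theorem, $\int N(v)\,dv\leq s_1-s_0$.

Put $R_s=\{G_s>v\}$, and let $\epsilon_s(v)$ be the smaller of the areas of $R_s$ and of its complement. Then $\delta(G_s)=\int\epsilon_s(v)\,dv$. It therefore suffices to prove
$$N(v)\geq\epsilon_{s_0}(v)+\epsilon_{s_1}(v)$$
when $v$ is not a value of $G_{s_0}$ or $G_{s_1}$. The right side is at most $n$, so assume that $N(v)<n$.

Call $s$ \emph{special} if $v$ is a value of $G_s$. There are fewer than $n$ special times, and by continuity in $L^\infty$ the set $R_s$ is constant between them. Suppose that $R_s$ is empty or all of $S$ at some non-special time $s$. Then at least $\epsilon_{s_0}(v)$ of the $v_i$ pass through $v$ before $s$, and at least $\epsilon_{s_1}(v)$ after $s$, as required.

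Otherwise $R_s$ has a boundary curve at every non-special time. At a special time $s$ the function $G_s$ is not constant, since $N(v)<n$. So one of $\{G_s>v\}$ and $\{G_s\geq v\}$ has a boundary curve $c$. For $s'$ near $s$ we have $\{G_s>v\}\subset R_{s'}\subset\{G_s\geq v\}$, so no boundary curve of $R_{s'}$ crosses $c$. Thus the boundary of $R_s$ moves by at most $2$ in the curve graph at each special time, and by less than $2n$ in all. This contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{limit}
Let $X_\nu\to\infty$, and let $z_\nu,e_\nu$ be cycles dual to $\phi_\nu$, with $|z_\nu|=O(X_\nu)$ and $|e_\nu|=o(X_\nu)$. Assume that $g_\nu=h_{z_\nu}-h_{e_\nu}$ is uniformly $O(X_\nu)$. Then, along a subsequence, $z_\nu/X_\nu$ converges to a measured lamination $\zeta$, possibly zero, and $g_\nu/X_\nu$ converges in $L^1$ to a step function whose jump curves are leaves of $\zeta$.
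\end{lemma}

\begin{proof}
We may assume that $z_\nu/X_\nu\to\zeta$, and that the supports of the $z_\nu$ converge in the Hausdorff topology to a lamination $\Lambda$. This has area zero and finitely many complementary regions. Ignore the points of $\Lambda$ and of all the $z_\nu$ and $e_\nu$. If $x$ and $x'$ are joined by a piecewise geodesic arc $\omega$ transverse to $\Lambda$, then
$$\limsup|g_\nu(x)-g_\nu(x')|/X_\nu\leq\zeta(\omega),$$
because $e_\nu$ crosses $\omega$ only $o(X_\nu)$ times. So a subsequence of $g_\nu/X_\nu$ converges almost everywhere, and hence in $L^1$, to a function $G$ which is constant on each complementary region of $\Lambda$. It satisfies $|G(x)-G(x')|\leq\zeta(\omega)$.

If $\omega$ misses the closed leaves of $\zeta$, then $\zeta$ has no atoms on $\omega$. We can then cut $\omega$, at points off $\Lambda$, into arcs whose measure is less than the least gap between the finitely many values of $G$. Hence $G(x)=G(x')$.
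\end{proof}

\subsection{Short minimizers}

Call a cycle \emph{central} if it lies outside $U_1^-\cup U_1^+$. The following proposition is the heart of the paper. The point is that its constants depend neither on the class nor on the potentials.

\begin{proposition}\label{locality}
There are constants $J$ and $C$ with the following property. Let $\phi$ be any primitive class, and let $\beta^\pm$ be potentials guided by subsets of $U_J^\pm$. Then the minimum of $\beta^-+\beta^+$ is attained at a central cycle $a$ with $|a|\leq C\|\phi\|$.
\end{proposition}

\begin{proof}
Put $p=2n+4$ and assume that $J\geq p+2$. Fix a guiding curve $c^\pm$ for $\beta^\pm$. Call a cycle \emph{optimal} if it minimizes $\beta^-+\beta^+$.

By Lemma \ref{tower}, a cycle outside $U_{p+1}^-$ crosses every curve which guides $\beta^-$. If it is optimal, then by (P1), (P2) and Remark \ref{move}(1) some wave of $c^-$ turns it into an optimal cycle on which $\beta^-$ is smaller by exactly $1$. We call this a \emph{backward move}. \emph{Forward moves} are defined in the same way with $\beta^+$. As $\beta^-\geq0$, repeated backward moves must reach $U_{p+1}^-$, and likewise for forward moves. By Lemma \ref{tower} no move leads from $U_1^+$ to $U_1^-$ or back. Hence central optimal cycles exist. Let $a$ be one for which $X=|a|$ is least.

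If the proposition is false, there is a sequence of examples with $J\to\infty$ and $X/\|\phi\|\to\infty$. We omit the index of this sequence, and all limits refer to it. Choose cycles $e$ with $|e|=o(X)$.

\smallskip
\noindent(1) \emph{A path of cycles.} Make backward moves from $a$, and stop just before $U_{p+1}^-$ is entered. Do the same with forward moves and $U_{p+1}^+$. Together these give a path $z_0,\dots,z_T$ of optimal cycles through $a$, with $z_0\in U_p^-$ and $z_T\in U_p^+$. The potential $\beta^-$ increases by $1$ at each step, so (P1) gives
\begin{equation}\label{geodesic}
d(z_i,z_j)\geq|i-j| .
\end{equation}
Since $c^-/|c^-|\to\lambda^-$, we have $i(z,c^-)/|c^-|=\iota^-(z)+o(|z|)$, uniformly in $z$. On the backward part of the path, $\iota^-(z_j)\geq\eta_{p+1}|z_j|$ and $i(z_j,c^-)\leq i(a,c^-)$. Hence $|z_j|=O(X)$ there. The same holds on the forward part.

\smallskip
\noindent(2) \emph{The limit path.} By \eqref{geodesic} and Lemma \ref{seifert} we have $T=O(X)$, so we may assume that $T/X\to\tau$. Put $g_j=h_{z_j}-h_e$, with constants chosen so that $g_0$ vanishes somewhere and Remark \ref{move}(2) holds at each step. Then $g_i-g_j$ has norm at most $|i-j|$ both in $L^1$ and in $L^\infty$, and the $g_j$ are uniformly $O(X)$.

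By Lemma \ref{limit} and a diagonal argument, we may assume that there are step functions $G_s$, $0\leq s\leq\tau$, such that $g_j/X\to G_s$ in $L^1$ whenever $j/X\to s$. The path $G_s$ is $1$-Lipschitz in both norms. Since $i(z_j,e)=o(X^2)$, Lemma \ref{seifert} gives
\begin{equation}\label{upper}
d(z_j,e)\leq X\delta(G_s)+o(X)\qquad\text{whenever } j/X\to s .
\end{equation}
By \eqref{geodesic} and the triangle inequality, it follows that
\begin{equation}\label{total}
\tau\leq\delta(G_0)+\delta(G_\tau).
\end{equation}

\smallskip
\noindent(3) \emph{Central cycles on the path are close to $e$.} Let $z_j$ be central, with $j/X\to s$. By Lemma \ref{limit}, any jump curve of $G_0$ is a leaf of a lamination $\zeta_0\in U_p^-$, and any jump curve of $G_s$ is a leaf of a lamination $\zeta_s$ with $\rho(\zeta_s)\geq\eta_1$. If two such curves had distance at most $2n$, then $2n+2$ applications of Lemma \ref{tower} would give $\zeta_s\in U_2^-$, which is false. So Lemma \ref{sheets} applies on $[0,s]$, and in the same way on $[s,\tau]$. Adding the two inequalities, we obtain
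$$\delta(G_0)+2\delta(G_s)+\delta(G_\tau)\leq\tau .$$
By \eqref{total} this forces $\delta(G_s)=0$. Hence $d(z_j,e)=o(X)$, by \eqref{upper}.

\smallskip
\noindent(4) \emph{A shorter optimal cycle.} By symmetry we may assume that $\rho(a)\geq\frac12$, so that $\iota^+(a)\leq X/2$. Let $a'$ be the first cycle on the backward path with $\rho(a')\leq\frac14$. It is central, by Lemma \ref{tower}. By \eqref{geodesic} and step (3), the number of moves from $a$ to $a'$ is at most
$$d(a,e)+d(e,a')=o(X).$$
Each of them is made along an arc of $c^-$ whose interior misses a cycle outside $U_0^-$. By Lemma \ref{crossing} these arcs have bounded length. Remark \ref{move}(3) now gives $\iota^+(a')\leq X/2+o(X)$. Therefore
$$|a'|\leq\tfrac43\,\iota^+(a')\leq\tfrac23X+o(X),$$
contrary to the choice of $a$.
\end{proof}

\subsection{Deleting a block}

\begin{lemma}\label{translation}
Assume that $f$ acts trivially on $H_1(S)$. There is $\epsilon>0$ such that $d(b,f^mb)\geq\epsilon m\|\phi\|$ for all primitive $\phi$, all cycles $b$ and all $m\geq1$.
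\end{lemma}

\begin{proof}
A surface which realizes $d(b,f^mb)$ closes up in the mapping torus $N_m$ of $f^m$. Its dual class $\xi$ restricts to $\phi$ on $S$. The $m$-fold cover $N_m\to N_1$ induces an isomorphism on $H^1(\cdot\,;\R)$, as both groups have dimension $b_1(S)+1$. So $\xi$ is the pull-back of a class $\xi_1$ which restricts to $\phi$. By \cite[Corollary 6.13]{Ga} we have $x_{N_m}(\xi)=m\,x_{N_1}(\xi_1)$. Since $N_1$ is irreducible and atoroidal, $x_{N_1}$ is a norm \cite{Th}. Thus $x_{N_1}(\xi_1)\geq\epsilon\|\phi\|$ for some fixed $\epsilon>0$.
\end{proof}

\begin{theorem}\label{block}
Assume that $f$ acts trivially on $H_1(S)$, and let $k\geq1$. There are $J$ and $m$ with the following property. If $M=V\cup_SW$ satisfies $\D(V)\subset U_J^-$ and $\D(W)\subset f^mU_J^+$, then the manifold $M_0=V\cup_Sf^{-m}W$ satisfies
$$x_{M_0}(\phi)\leq x_M(\phi)-k$$
for every primitive $\phi\in H^1(M;\Z)=H^1(M_0;\Z)$.
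\end{theorem}

\begin{proof}
Take $J$ from Proposition \ref{locality}. The meridians of $f^{-m}V$ lie in $U_J^-$, and those of $f^{-m}W$ in $U_J^+$. Apply the proposition and Lemma \ref{norm} to these two compression bodies. This gives a central cycle $b$ with $|b|\leq C\|\phi\|$ and
$$x_M(\phi)=\beta_V(f^mb)+\beta_W(f^mb).$$
If $m$ is large, independently of $b$, then $f^mb\in U_{J+1}^+$, so that its components lie in $U_J^+$. Now apply the proposition to the potentials $\beta_V$ and $d(\cdot,f^mb)$. Comparing their minimum with their value at $f^mb$, we find a cycle $a$ with $|a|\leq C\|\phi\|$ and
$$\beta_V(a)+d(a,f^mb)\leq\beta_V(f^mb).$$
On the other hand,
$$x_{M_0}(\phi)\leq\beta_V(b)+\beta_{f^{-m}W}(b)\leq\beta_V(a)+d(a,b)+\beta_W(f^mb).$$
Combining these three statements with Lemmas \ref{seifert} and \ref{translation}, we obtain
\begin{align*}
x_M(\phi)-x_{M_0}(\phi)&\geq d(a,f^mb)-d(a,b)\\
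&\geq d(b,f^mb)-2d(a,b)\geq(\epsilon m-C)\|\phi\| .
\end{align*}
This is at least $k$ for large $m$, since $\|\phi\|$ is bounded below on non-zero integral classes.
\end{proof}

\section{Open and dense sets of deficient splittings}

Fix $g$ and $k$, and a hyperbolic metric on $\Sigma$. Consider data $(M,M',\alpha)$ as in Definition \ref{deficient}. Let $K_1\subset\pi_1\Sigma$ be the preimage of $\pi_1M'$. Let $K\subset K_1$ be the preimage of the intersection of the conjugates of $\ker\alpha$ in $\pi_1M$. Both subgroups are normal and contain all meridians of $V$ and $W$, and $K$ has index at most $qk^q$.

The \emph{type} of the data consists of $K$, $K_1$ and a choice of a case, (i) or (ii), which the data satisfy. There are finitely many types. For a given type, let $S\to\Sigma$ be the cover defined by $K_1$, so that $M'=V'\cup_SW'$. Let $\Gamma\subset\Mod(\Sigma)$ be the subgroup which preserves $K$ and $K_1$. It has finite index.

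\begin{lemma}\label{invisible}
For each type there is a pseudo-Anosov map $f_0$ of $\Sigma$, with a lift $f$ to $S$ that acts trivially on $H_1(S)$, such that the following holds. For all data of this type and all $m$, the representation $\alpha$ induces a representation $\alpha_0$ for $M_0'=V'\cup_Sf^{-m}W'$, and
$$A_{M'_0}(\phi,\alpha_0)=A_{M'}(\phi,\alpha)$$
for all primitive $\phi\in H^1(M';\Z)$.
\end{lemma}

\begin{proof}
Call a curve in $\Sigma$ \emph{silent} if it belongs to $K$ and its lifts to $S$ are separating. The group $\Gamma$ permutes the silent curves.

\smallskip
\noindent(1) \emph{Silent curves exist.} Take any data of the given type, and a basis $x_1,\dots,x_g$ of $\pi_1V$. In the group $\pi_1\Sigma/K_1$, of order $q$, the images of $x_1,\dots,x_i$ generate a chain of subgroups which increases strictly at most $\log_2q$ times. So, after Nielsen moves, at least one $x_i$ has trivial image in case (i), and at least three have trivial image in case (ii).

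Every basis is realized by a decomposition of $V$ as a boundary connected sum of solid tori. If $x_i$ has trivial image, then the corresponding one-holed torus in $\Sigma$ lifts homeomorphically to $S$. Its boundary is a meridian, and hence is silent. In case (ii) we have $g\geq4$, so three such curves and a fourth essential curve bound a four-holed sphere $Z$. All curves in $Z$ are silent.

\smallskip
\noindent(2) \emph{The action of twists.} Let $\gamma$ be silent. The twist $T_\gamma$ lifts to the multitwist along the preimage of $\gamma$ in $S$, which acts trivially on $H_1(S)$. Both $\phi$ and $\alpha$ are trivial on each lift of $\gamma$. So this multitwist lifts to $\widehat S$ and to the local system $\alpha$, as the identity outside the twisting annuli. It acts on $H=H_1(\widehat S;\alpha)$ as $I+N_\gamma$, where
$$N_\gamma(y)=\sum_{\widehat\gamma}\langle y,\widehat\gamma\rangle\,\widehat\gamma .$$
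Here the sum is over the lifts of $\gamma$, and $\langle y,\widehat\gamma\rangle\in\F^r$ is the twisted intersection number. Clearly $N_\gamma^2=0$.

In case (i) put $u=T_\gamma^{k!}$. It acts as $I+k!\,N_\gamma=I$. In case (ii) put $u=[T_\gamma,T_{\gamma'}]$, for two curves in $Z$ which meet twice. The lifts of $Z$ to $\widehat S$ are planar and have trivial holonomy. Hence $N_\gamma N_{\gamma'}=N_{\gamma'}N_\gamma=0$, and again $u$ acts as $I$.

In both cases $u$ has infinite order, and the same computation applies to all of its conjugates in $\Gamma$. The normal closure of $u$ in $\Gamma$ contains a pseudo-Anosov map $f_0$. Its lift $f$, the product of the lifted twists, acts trivially on $H_1(S)$, preserves the local system $\alpha$, and acts trivially on $H$.

\smallskip
\noindent(3) \emph{The Alexander modules.} Since $f$ preserves the local system, the latter extends over $f^{-m}W'$. This defines $\alpha_0$. Let $L_V,L_W\subset H$ be the kernels of the surjections onto $H_1(\widehat V';\alpha)$ and $H_1(\widehat W';\alpha)$. As $H_2(\widehat S;\alpha)=0$, the Mayer--Vietoris sequence shows that the numbers in Definition \ref{alex} for $M'$ are
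\begin{gather*}
b_0=\dim H_0(\widehat S;\alpha),\qquad b_1=\dim H/(L_V+L_W),\\
b_2=\dim H_2(\widehat V';\alpha)+\dim H_2(\widehat W';\alpha)+\dim(L_V\cap L_W).
\end{gather*}
Passing to $M_0'$ only replaces $L_W$ by $f^{-m}L_W=L_W$.
\end{proof}

For a type $\theta$, call an open set in $\PML(\Sigma)^2$ \emph{good} if the inequality of Definition \ref{deficient} holds for all data of type $\theta$ whose splitting has a diagram in it. Let $\mathcal O_\theta$ be the union of all good sets. It is open and $\Gamma$-invariant.

\begin{proposition}\label{dense}
The set $\mathcal O_\theta$ is dense in $\PML(\Sigma)^2$.
\end{proposition}

\begin{proof}
Take $f_0$ and $f$ from Lemma \ref{invisible}, and form the sets $U_j^\pm\subset\PML(S)$ for $f$. Let $j$ and $m$ be the constants of Theorem \ref{block}, and let $J$ and $L$ be given for this $j$ by Lemma \ref{crossing}. Choose open neighborhoods $U^\pm\subset\PML(\Sigma)$ of the two fixed points of $f_0$ which contain no curve of length at most $2L$, and whose lifts lie in $U_{J+1}^\pm$. By Proposition \ref{barrier} there are non-empty open sets $O^\pm$ such that every splitting with a diagram in $O^-\times O^+$ satisfies
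$$\D(V)\subset U^-,\qquad \D(f_0^{-m}W)\subset U^+ .$$

Consider data of type $\theta$ for such a splitting. Lifting a meridian shows that $V'$ has a meridian in $U_J^-$, and that $f^{-m}W'$ has one in $U_J^+$. By Lemma \ref{shortest}, neither has a meridian of length at most $2L$. So Proposition \ref{confine} gives $\D(V')\subset U_j^-$ and $\D(W')\subset f^mU_j^+$. Now Lemma \ref{invisible}, Theorem \ref{FK} and Theorem \ref{block} yield
$$A_{M'}(\phi,\alpha)=A_{M_0'}(\phi,\alpha_0)\leq x_{M_0'}(\phi)\leq x_{M'}(\phi)-k .$$
Thus $O^-\times O^+\subset\mathcal O_\theta$.

Let $B^-\times B^+$ be any non-empty open product. Choose a pseudo-Anosov $\psi\in\Gamma$ with repelling point in $O^-$ and attracting point in $B^+$. Choose $y\in B^-$ and $y'\in O^+$ which are not fixed by $\psi$. For large $N$ the pair $(\psi^{-N}y,y')$ lies in $O^-\times O^+$. Its image under $\psi^N$ lies both in $B^-\times B^+$ and in $\mathcal O_\theta$.
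\end{proof}

\begin{theorem}\label{main}
For any $g\geq 2$ and $k\geq 1$ there is an open, $\Mod(\Sigma)$-invariant set $\mathcal O\subset\PML(\Sigma)^2$ of full Lebesgue measure such that every splitting with a diagram in $\mathcal O$ is $k$-deficient. Moreover, for every multicurve $\D$ the set $\{\zeta\mid(\D,\zeta)\in\mathcal O\}$ has full measure in $\PML(\Sigma)$.
\end{theorem}

\begin{proof}
Let $\mathcal O$ be the intersection of the finitely many sets $\mathcal O_\theta$. It is open and dense, and it is invariant because $\Mod(\Sigma)$ permutes the types. Splittings with a diagram in $\mathcal O$ are $k$-deficient by construction. It remains to prove the statements on measure.

The set $\mathcal O$ contains the pair $(\psi^-,\psi^+)$ of laminations of some pseudo-Anosov map, which we scale so that $i(\psi^-,\psi^+)=1$. The Teichm\"uller flow is ergodic \cite{Mas,Ve}, so almost every orbit is dense in both time directions. Thus, for almost every pair $(\zeta',\zeta)$ with $i(\zeta',\zeta)=1$, there are $w_j\in\Mod(\Sigma)$ and positive numbers $s_j\to0$ with
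$$s_jw_j\zeta'\to\psi^-,\qquad s_j^{-1}w_j\zeta\to\psi^+ .$$
Let $z$ be any measured lamination with $i(z,\zeta)>0$, and put $z_j=s_jw_jz/i(z,\zeta)$. Then
$$i(z_j,s_j^{-1}w_j\zeta)=1,\qquad i(z_j,s_jw_j\zeta')=s_j^2\,\frac{i(z,\zeta')}{i(z,\zeta)}\to0 .$$
Hence the $z_j$ are bounded, and they converge to $\psi^-$ by unique ergodicity. So $(w_jz,w_j\zeta)\in\mathcal O$ for large $j$, and therefore $(z,\zeta)\in\mathcal O$.

Almost every $\zeta$ is minimal and filling. It then has positive intersection with every multicurve, and with almost every $z$. Both statements follow.
\end{proof}

\section{Generic Heegaard splittings are deficient}\label{generic}

\begin{proof}[Proof of Corollary \ref{fibering}]
Suppose that a regular cover $M'$ of degree less than $2^g$ fibers, with connected fiber $F$ dual to $\phi$. Let $\alpha$ be the trivial representation over $\F_2$. The infinite cyclic cover is homotopy equivalent to $F$, so
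$$A_{M'}(\phi,\alpha)=-\chi(F)\geq\chi_-(F)-2\geq x_{M'}(\phi)-2 .$$
Hence the splitting is not $3$-deficient.
\end{proof}

\begin{proof}[Proof of Corollary \ref{models}]
(a) The exceptional diagrams lie in the complement of $\mathcal O$, which is closed and has measure zero. So the closure of the other members of $Y$ has the same measure as the closure of $Y$.

\smallskip
(b) Fix a meridian $D$ of $V$. The exceptional multicurves lie in the cone over $\{\zeta\mid(D,\zeta)\notin\mathcal O\}$, a closed set of measure zero. By the definition of the Thurston measure, this cone contains $o(L^{6g-6})$ integral multicurves of length at most $L$. By Mirzakhani \cite{Mi}, the number of multicurves $w\E$ of length at most $L$ is asymptotic to a positive multiple of $L^{6g-6}$.

\smallskip
(c) Fix meridians $D$ of $V$ and $E$ of $W$. The semigroup contains pseudo-Anosov maps $\psi_1,\dots,\psi_5$ with ten distinct fixed points $\psi_i^\pm$ and with $(\psi_i^-,\psi_i^+)\in\mathcal O$. Choose disjoint neighborhoods $A_i^\pm$ of these points. By north-south dynamics and the invariance of $\mathcal O$, for all large $N_i$ and all $w,w'\in\Mod(\Sigma)$ we have
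$$w^{-1}D\notin A_i^+\ \text{ and }\ w'E\notin A_i^-\quad\Longrightarrow\quad(D,\,w\psi_i^{N_i}w'E)\in\mathcal O .$$

We can choose such exponents, together with $\ell\geq1$ and $\epsilon>0$, so that the law of $\ell$ steps dominates $\epsilon$ times the uniform law on the five elements $\psi_i^{N_i}$. Cut the walk into blocks of $\ell$ steps. We may then regard each block as being \emph{marked} independently with probability $\epsilon$, where a marked block is uniform on these five elements.

At a marked block write $w_N=w\psi_i^{N_i}w'$. Given the earlier blocks, at most one value of $i$ violates the first condition above. Given the later blocks, at most one value violates the second. If $(D,w_NE)\notin\mathcal O$, then one of the two conditions fails for at least half of the marked blocks. When there are $r$ marked blocks, this has probability at most $2\cdot2^r\cdot5^{-r/2}$. Averaging over $r$ gives the bound
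$$2\bigl(1-\epsilon+2\epsilon/\sqrt5\,\bigr)^{\lfloor N/\ell\rfloor},$$
which decays exponentially in $N$.
\end{proof}

\end{document}
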